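\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb Z}
\newcommand{\cp}{\mathbb C\mathrm P}
\newcommand{\hp}{\mathbb H\mathrm P}
\newcommand{\m}{\mathrm{MCG}}
\newcommand{\T}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\omsp}{\Omega^{\mathrm{spin}}}
\newcommand{\omc}{\Omega^{\mathrm{spin}^c}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rk}{rk}

\title[A short computation of mapping class groups]{A short computation of the mapping class group of manifolds which look like $3$-dimensional complete intersections}
\author{Claude}
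\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreck and Su described the mapping class group of a closed simply-connected $6$-manifold with $H_2\cong\z$ and non-zero cubic form by two group extensions, and they computed its finite center. We give a short proof of their theorem, which treats spin and non-spin manifolds together. All the diffeomorphisms we need are monodromies of Lefschetz fibrations with one or two critical points. The proof also corrects two entries in the tables for the center. For example, the mapping class group of the quintic threefold has trivial center.
\end{abstract}

\maketitle

\section{Introduction}

The mapping class group of a Riemann surface is often studied in three layers: the symplectic group, the image of the Johnson homomorphism, and the kernel of that homomorphism. Kreck and Su \cite{KS} found the same layers for a class of $6$-manifolds which contains the smooth complete intersections of complex dimension $3$. There the last layer is a finite abelian group, and its computation takes up most of their paper. Their work has been applied to monodromy by Randal-Williams \cite{RW} and to homotopy equivalences by Kreck, Su and Zhu \cite{KSZ}, and Hu \cite{Hu} has adapted it to sphere bundles over $\cp^2$. These papers build on the original argument, and we know of no other proof.

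The purpose of this paper is to give a short one. We keep the invariants of Kreck and Su, which are characteristic numbers of a manifold bounding the mapping torus. The long part of their proof determines which values the invariants take. We observe that two elementary congruences for unimodular forms restrict these values, and that Lefschetz fibrations with a single critical point realize generators of the group of values which remain.

In two families of cases our answer differs from the one printed in \cite{KS}, so that the theorem has to be corrected there. We locate the source of both differences, and confirm the less obvious one by a calculation with a pencil of quintics.

\section{Results}

\subsection{The setting}

Manifolds are smooth, compact and oriented, and coefficients are integral unless indicated. Throughout, $M$ is a closed simply-connected $6$-manifold with $H_2(M)\cong\z$, and $x\in H^2(M)$ is a generator with
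$$d:=\langle x^3,[M]\rangle>0 .$$
In the words of \cite{KS}, $M$ {\bf looks like a $3$-dimensional complete intersection}. Let $y\in H^4(M)$ be the generator with $x^2=dy$, and let $u\in H_4(M)$ be the generator with $\langle y,u\rangle=1$. The group $H:=H^3(M)\cong H_3(M)$ is free, say of rank $b$.

Put $\eps=0$ if $M$ is spin and $\eps=1$ otherwise, so that $w_2(M)\equiv\eps x \pmod 2$. Define $k$ and $l$ by
$$p_1(M)+\eps x^2=4ky,\qquad
k=\begin{cases} d+6l & \text{if }\eps=0,\\ d/2+12l&\text{if }\eps=1.\end{cases}$$
By Wall \cite{Wall} and Jupp \cite{Jupp}, $l$ is an integer, $d$ is even if $\eps=1$, and every triple $(\eps,d,l)$ subject to these conditions occurs.

Let $\m(M)=\pi_0\mathrm{Diff}^+(M)$. Since $d\neq0$, this group fixes $x$ and $y$. Its action on $H$ preserves the intersection form and gives a homomorphism $\rho$ to $\Sp(b,\z)$, whose kernel $\T(M)$ is the {\bf Torelli group}. Put $\Delta_{d,k}=\{(dh,kh)\mid h\in H\}$. In Section \ref{sec:torelli} we recall from \cite{KS} the {\bf variation of the cup product and the Pontrjagin class}
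$$v_{x,p}\colon\T(M)\to(H\times H)/\Delta_{d,k}.$$
Its kernel is denoted by $\K(M)$.

\subsection{Computation of the mapping class group}

\begin{thm}\label{thm:main}
The sequences
\begin{equation}\label{seq:1}
1\to\T(M)\to\m(M)\stackrel{\rho}{\longrightarrow}\Sp(b,\z)\to1,
\end{equation}
\begin{equation}\label{seq:2}
1\to\K(M)\to\T(M)\stackrel{v_{x,p}}{\longrightarrow}(H\times H)/\Delta_{d,k}\to0
\end{equation}
are exact, and $\K(M)$ is the center of $\m(M)$. Moreover
$$\K(M)\cong\K(M)_{(2)}\times\z/\gcd(3,d)\times\z/\gcd(7,d-l),$$
where the $2$-primary part is given by the following table.
$$\begin{array}{l|l}
M&\K(M)_{(2)}\\ \hline
\text{spin, $d$ odd}&\z/\gcd(4,l)\\
\text{spin, $d\equiv2\bmod 4$, $l$ odd}&\z/2\times\z/4\\
\text{spin, $d\equiv0\bmod 4$, $l$ odd}&\z/2\times\z/2\\
\text{spin, $d$ even, $l$ even}&\z/2\times\z/4\times\z/\gcd(4,l,d/2)\\
\text{non-spin}&\z/\gcd(8,4l,d/2)
\end{array}$$
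\end{thm}

So $\K(M)$ depends only on $\eps$, $d$ and $k$. By the Chinese remainder theorem, the groups occurring in the spin case are exactly the subgroups of $\z/2\times\z/4\times\z/84$ whose $2$-primary part is neither $(\z/2)^3$ nor $(\z/4)^2$. In the non-spin case they are exactly the subgroups of $\z/168$.

Theorem \ref{thm:main} is \cite[Theorems 2.3 and 6.1]{KS} with two corrections, and the list of groups just given replaces the one in \cite[Theorem 2.3]{KS}.
\begin{enumerate}
\item For $M$ spin and $d$ odd, the $2$-primary part is given there as $\z/\gcd(4,2l)$. This is twice too large unless $4\mid l$. For the quintic in $\cp^4$, where $d=5$ and $l=-5$, the center is trivial rather than $\z/2$.
\item For $M$ non-spin, the factor $\z/7$ is said there to occur when $d\equiv l\equiv0\pmod 7$. It occurs whenever $d\equiv l\pmod 7$.
\end{enumerate}
We return to both points in \S\ref{subsec:compare}.

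\medskip
\noindent\textbf{Outline of the paper.}
Section \ref{sec:pre} collects classical facts about unimodular forms and Lefschetz fibrations, and proves (\ref{seq:1}). In Section \ref{sec:torelli} we calculate the effect of one critical point on the classes $x^2$ and $p_1$, which gives (\ref{seq:2}). In Section \ref{sec:gks} we define an invariant $S\colon\K(M)\to\z^3/L(M)$. The same calculation shows that it is onto, and a direct surgery argument shows that it is injective. The lattice $L(M)$ is found in Section \ref{sec:K} from the index theorem and six closed manifolds. Section \ref{sec:center} identifies the center. The Appendix contains the one bordism computation we need.

The two invariants, the plan of turning a coboundary of the mapping torus into an $h$-cobordism, and the use of twists about $3$-spheres come from \cite{KS}. So do the closed manifolds of Section \ref{sec:K}. Proposition \ref{prop:inj} is a case of a theorem of Kreck \cite[Theorem 5b]{Kr18}; we prove it in full, with surgeries as in \cite{KM}. Our use of the Wu class, of characteristic elements and of the index theorem follows Kreck and Stolz \cite{KSt} and Crowley and Nordstr\"om \cite{CN}.

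The saving is the following. To find the image of $S$, Kreck and Su compute the mapping class groups of the two $D^4$-bundles over $S^2$ and reduce $\K(M)$ to them. This needs a classification of $7$-manifolds and several string bordism groups. Here the few lines of Proposition \ref{prop:surj} replace all of it. We also do without the mapping class group of $\#\,r(S^3\times S^3)$, mapping class groups relative to a disc, the obstruction monoid of modified surgery, and bordism groups in dimension $8$.

\section{Preliminaries}\label{sec:pre}

\subsection{Characteristic numbers}\label{subsec:char}

Let $X$ be a manifold, $c\in H^2(X)$ a lift of $w_2(X)$, and $\lambda_c$ the complex line bundle with first Chern class $c$. Then $TX\oplus\lambda_c$ is spin. Its spin Pontrjagin class $p\in H^4(X)$ satisfies (see \cite{Tho})
$$2p=p_1(X)+c^2,\qquad p\equiv w_4(TX\oplus\lambda_c)=w_4(X)+w_2(X)^2\pmod 2 .$$
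Thus $p$ is a lift of the Wu class $v_4(X)$. In particular $p$ is divisible by $2$ if $X$ is closed of dimension at most $7$. Our manifolds will usually carry a class $x$ with $w_2\equiv\eps x$, and then we take $c=\eps x$. For example $p=2ky$ on $M$.

Let $W$ be an $8$-manifold with $H^4(\partial W)$ torsion-free, and put
$$\Lambda(W):=\ker\big(H^4(W)\to H^4(\partial W)\big)/\text{torsion}.$$
Two elements are multiplied by lifting one of them to $H^4(W,\partial W)$ and evaluating the cup product on $[W,\partial W]$. The group $\Lambda(W)$ is the image of the adjoint $H^4(W,\partial W)/\text{torsion}\to H^4(W)/\text{torsion}$ of the intersection form. It is a direct summand, because $H^4(\partial W)$ is torsion-free. Hence the form on $\Lambda(W)$ is unimodular. Its signature is $\sigma(W)$.

Let $\alpha,\beta\in\Lambda(W)$ with $\beta\equiv p\pmod 2$. By the Wu formula $\beta$ is characteristic, that is, $\xi^2\equiv\xi\beta\pmod2$ for all $\xi\in\Lambda(W)$. A characteristic element of a unimodular form satisfies $\beta^2\equiv\sigma\pmod8$ \cite[II.5]{MH}. Therefore
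\begin{equation}\label{eq:s}
s(W;\alpha,\beta):=\Big(\frac{\beta^2-\sigma(W)}8,\ \frac{\alpha^2-\alpha\beta}2,\ \alpha^2\Big)
\end{equation}
lies in $\z^3$.

This triple changes sign with the orientation. It is also {\bf additive} in the following sense. Suppose that $W_1$ and $W_2$ are glued along a union $N$ of boundary components to give $W$, and that $\alpha$ and $\beta$ vanish on $N$. Then both classes lift to
$$H^4(W,N\cup\partial W)=H^4(W_1,\partial W_1)\oplus H^4(W_2,\partial W_2),$$
so their products are the sums of the products on the two pieces. The signatures add by Novikov's theorem.

\subsection{Picard--Lefschetz twists and the surjectivity of $\rho$}\label{subsec:PL}

Fix an orientation of the tangent disc bundle $DS^3\cong S^3\times D^3$. A {\bf framed sphere} is an orientation preserving embedding $\varphi\colon DS^3\to M$. Every element of $\pi_3(M)$ is represented by the core of a framed sphere, by the Whitney trick and because $\pi_2(SO(3))=0$.

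The Milnor fibre of the function $z_1^2+\dots+z_4^2$ on $\mathbb C^4$ is $DS^3$. Gluing this local model to $(M-\operatorname{int}\varphi(DS^3))\times D^2$ gives a Lefschetz fibration $W_\varphi\to D^2$ with regular fibre $M$ and one critical point. Its boundary is the mapping torus of the {\bf Picard--Lefschetz twist} $\tau_\varphi$. Let $e\in H_3(M)$ be the class of the core. We use two classical facts (\cite[\S\S5--6]{Lam}, \cite{Kas}, \cite[\S16]{Sei}).
\begin{enumerate}
\item[(L1)] The twist acts on $H_3(M)$ by $a\mapsto a\pm(a\cdot e)e$, with a sign independent of $\varphi$.
\item[(L2)] The manifold $W_\varphi$ is $M\times D^2$ with a $4$-handle attached along the core of $\varphi$ in one fibre of $M\times S^1$. The framing is given by $\varphi$ and a fixed trivialization of $TS^3\oplus\mathbb R$. The cocore is a Lefschetz thimble; its boundary lies in a fibre of $\partial W_\varphi$ and represents $\pm e$.
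\end{enumerate}
Transvections generate $\Sp(b,\z)$ \cite[Chapter 6]{FM}. So (L1) shows that $\rho$ is onto, and (\ref{seq:1}) is exact.

\section{The Torelli group $\T(M)$}\label{sec:torelli}

\subsection{The variation map}

Let $f$ represent an element of $\T(M)$, and let $M_f$ be its mapping torus. By the Wang sequence, restriction to the fibre is an isomorphism on $H^2$, with coefficients in $\z$ or $\z/2$. So $x$ extends uniquely to $M_f$, and $w_2(M_f)\equiv\eps x$. In degree $4$ we get an exact sequence
\begin{equation}\label{eq:wang}
0\to H\to H^4(M_f)\to H^4(M)\to0 .
\end{equation}
The first map is dual to the surjection $H_4(M_f)\to H_3(M)$ given by intersection with a fibre, and we regard it as an inclusion. Note that $H^4(M_f)$ is torsion-free.

Choose an extension of $y$ to $M_f$. Here, and on every manifold carrying classes $x$, $y$ and $p$, we write
$$\alpha:=x^2-dy,\qquad\beta:=p-2ky .$$
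Both classes vanish on $M$ and so lie in $H$. By \S\ref{subsec:char}, $\beta$ is divisible by $2$. Another extension of $y$ changes $(\alpha,\beta/2)$ by an element of $\Delta_{d,k}$, and one defines
$$v_{x,p}(f):=[\alpha,\beta/2]\in(H\times H)/\Delta_{d,k}.$$
Thus $f\in\K(M)$ if and only if $y$ has an extension with $\alpha=\beta=0$. Since $d\ne0$, this extension is determined by $x$. We call it the {\bf preferred} one.

\begin{lem}\label{lem:hom}
The map $v_{x,p}$ is a homomorphism.
\end{lem}

\begin{proof}
Let $F$ be a disc with two holes. For $f,g\in\T(M)$ let $P\to F$ be the $M$-bundle with monodromies $f$ and $g$ around the holes. Its boundary is $M_{fg}\sqcup-M_f\sqcup-M_g$. As $F$ is homotopy equivalent to a wedge of two circles, we find as above that $x$ extends to $P$, that $w_2(P)\equiv\eps x$, and that there is an exact sequence
\begin{equation}\label{eq:pants}
0\to\mathrm{Hom}(\pi_1F,H)\to H^4(P)\to H^4(M)\to0 .
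\end{equation}
Over each boundary circle it restricts to (\ref{eq:wang}), by evaluation on that circle. Extend $y$ to $P$. Then $\alpha$ and $\beta$ are homomorphisms $\pi_1F\to H$, and the outer circle is the product of the two inner ones.
\end{proof}

\subsection{The effect of one critical point}\label{subsec:handle}

Let $\eta\in\pi_3(M)$ be the Hopf map $S^3\to S^2$ followed by a generator of $\pi_2(M)$. Fix an integer $n$ and a class $e\in H_3(M)$ which is zero or primitive. We choose a fibration $V\to D^2$ and a framed sphere $\varphi$ as follows.
\begin{itemize}
\item If $e=0$, then $V=M\times D^2$, and the core of $\varphi$ represents $n\eta$.
\item If $e$ is primitive, then $V=-W_\psi$ for a framed sphere $\psi$ in the class $e$, and the core of $\varphi$ represents $[\psi]+n\eta\in\pi_3(M)$.
\end{itemize}
Glue $V$ and $W_\varphi$ over an interval in the boundary of each base, and call the result $W$. Then $\partial W=M_f$, with $f=\tau_\varphi$ in the first case and $f=\tau_\varphi\tau_\psi^{-1}$ in the second. By (L1), $f\in\T(M)$. By (L2), $W$ is homotopy equivalent to $M$ with one or two $4$-cells attached. So $x$ extends uniquely to $W$, we have $w_2(W)\equiv\eps x$, and $H_3(W)=H_3(M)/\z e$ is free.

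\begin{lem}\label{lem:handle}
The group $H_4(W)$ has a basis $u,w$ with the following properties.
\begin{enumerate}
\item $\langle x^2,w\rangle=n$.
\item By changing the framing of $\varphi$ one can change $m:=\langle p,w\rangle$ by any even integer.
\item A class in $H_4(M_f)$ which meets the fibre in $a\in H_3(M)$ is mapped to $\pm(a\cdot e)w$ modulo $\z u$, with a sign independent of the class.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H_4(V)=\z u$, and $W$ is $V$ with one handle attached along the core of $\varphi$. In both cases this core is homotopic in $V$ to $n\eta$. So there is a map $S^2\cup_{n\eta}e^4\to W$ which pulls $x$ back to a generator and whose top cell runs once over the handle. Let $w$ be the class of this cell. Then $u,w$ is a basis, and (1) holds because $n\eta$ has Hopf invariant $n$.

Change the framing by $\gamma\in\pi_3(SO(3))$. This leaves the complex $V\cup e^4$ and the classes $x$ and $w$ as they are. It alters the stable tangent bundle over the cell by the bundle on $S^4$ with clutching function $\gamma$. The first Pontrjagin numbers of these bundles are all the multiples of $4$, which proves (2).

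The coefficient of $w$ in a class is its intersection number with the cocore of the handle. For a class coming from $M_f$ this is its intersection number in $M_f$ with the boundary of the cocore. By (L2) it equals $\pm a\cdot e$.
\end{proof}

Since $H_3(W)$ is free, $H^4(W)$ has the dual basis $u^*,w^*$. We extend $y$ to $W$ by $y=u^*$. Then $\alpha$ and $\beta$ vanish on $u$, so
\begin{equation}\label{eq:nm}
\alpha=nw^*,\qquad\beta=mw^*,\qquad w^*|_{M_f}=\pm e^*\in H,
\end{equation}
where $e^*$ is the functional $a\mapsto a\cdot e$.

\begin{prop}\label{prop:v}
The homomorphism $v_{x,p}$ is onto. Hence (\ref{seq:2}) is exact.
\end{prop}

\begin{proof}
Take $e$ primitive. Then $e^*$ is primitive, and $m$ is even because $\beta|_{M_f}$ is divisible by $2$. By (\ref{eq:nm}) we have $v_{x,p}(f)=\pm[ne^*,\frac m2e^*]$. By Lemma \ref{lem:handle} the integers $n$ and $m/2$ are arbitrary, and such elements generate the target.
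\end{proof}

\section{The generalized Kreck--Stolz invariant}\label{sec:gks}

\subsection{The definition}

\begin{defn}
Let $f\in\K(M)$. A {\bf filling} of $f$ is an $8$-manifold $W$ with $\partial W=M_f$, together with classes $x\in H^2(W)$ and $y\in H^4(W)$ which extend $x$ and the preferred class $y$, such that $w_2(W)\equiv\eps x$. Then $\alpha,\beta\in\Lambda(W)$, and we put $s(W):=s(W;\alpha,\beta)\in\z^3$.
\end{defn}

A filling need not be connected, and no spin structure is part of the data. Isotopic diffeomorphisms have isomorphic mapping tori and hence the same fillings. Fillings exist by Lemma \ref{lem:bord}. In fact each of the two spin structures on $TM_f\oplus\lambda_{\eps x}$ extends over some filling.

\begin{lem}\label{lem:add}
Let $W_1$ and $W_2$ be fillings of $f$ and $g$. Then $-W_1$ is a filling of $f^{-1}$, and $fg$ has a filling $W$ with $s(W)=s(W_1)+s(W_2)$.
\end{lem}

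\begin{proof}
Reflection of the circle identifies $-M_f$ with $M_{f^{-1}}$, which gives the first claim. For the second, let $P$ be as in Lemma \ref{lem:hom}. By (\ref{eq:pants}) we can choose $y\in H^4(P)$ so that it is preferred on $M_f$ and on $M_g$. Then $\alpha=\beta=0$ on $P$, so $y$ is also preferred on $M_{fg}$. The same sequence shows that $\Lambda(P)=0$.

Put $W=W_1\cup P\cup W_2$. By the Mayer--Vietoris sequence the classes $x$ and $y$ on the pieces extend to $W$. Since $H^1(P;\z/2)\to H^1(M_f\sqcup M_g;\z/2)$ is onto, a class in $H^2(W;\z/2)$ is determined by its restrictions to the pieces. Hence $w_2(W)\equiv\eps x$. The formula follows from additivity.
\end{proof}

It follows that
$$L(M):=\{s(W)\mid W\text{ is a filling of }\mathrm{id}_M\}$$
is a subgroup of $\z^3$, and that the values of $s$ on the fillings of a given $f$ form exactly one coset of $L(M)$. Calling this coset $S(f)$, we obtain a homomorphism
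$$S\colon\K(M)\to\z^3/L(M).$$

\subsection{Surjectivity}

\begin{prop}\label{prop:surj}
The homomorphism $S$ is onto.
\end{prop}

\begin{proof}
Use the construction of \S\ref{subsec:handle} with $e=0$. By (\ref{eq:nm}) the classes $w^*$, $\alpha$ and $\beta$ vanish on $M_f$. So $f\in\K(M)$, the manifold $W$ is a filling, and $\Lambda(W)=\z w^*$. This form is unimodular, hence $(w^*)^2=\sigma(W)=\pm1$. As $\beta$ is characteristic, $m$ is odd, and by Lemma \ref{lem:handle} it can be any odd integer. We get
$$s(W)=\pm\Big(\frac{m^2-1}8,\ \frac{n(n-m)}2,\ n^2\Big).$$
For $(n,m)=(0,3)$, $(1,-1)$ and $(1,1)$ this is $\pm(1,0,0)$, $\pm(0,1,1)$ and $\pm(0,0,1)$. These vectors form a basis of $\z^3$.
\end{proof}

\subsection{Injectivity}

\begin{prop}\label{prop:inj}
If $f\in\K(M)$ has a filling $W$ with $s(W)=0$, then $f$ is isotopic to the identity. Hence $S$ is an isomorphism.
\end{prop}

\begin{proof}
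\emph{Step 1: preparing $W$.}
On $\hp^2$ we have $p^2=\sigma=1$. Adding copies of $\pm\hp^2$ with $x=y=0$ therefore does not change $s(W)$, and we may assume $\sigma(W)=0$.

A spin structure on $TW\oplus\lambda_{\eps x}$, together with $x$ and $y$, gives a map
$$W\to B:=\cp^\infty\times K(\z,4)\times B\mathrm{Spin},$$
and the stable normal bundle of $W$ is pulled back from $B$. By surgery below the middle dimension in the interior of $W$ we make this map $4$-connected \cite[Proposition 4]{Kr99}. The old and the new manifold, glued along their boundary, bound over $B$. So $s(W)$ and $\sigma(W)$ are still zero by additivity, which means that $\alpha^2=\alpha\beta=\beta^2=0$.

Now $x\colon W\to\cp^\infty$ is $4$-connected as well. Thus $W$ is simply-connected, $H_2(M)\cong H_2(W)$ and $H_3(W)=0$. The relative Hurewicz theorem gives
\begin{equation}\label{eq:spherical}
\pi_4(W)\cong H_5(\cp^\infty,W)\cong\{w\in H_4(W)\mid\langle x^2,w\rangle=0\}.
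\end{equation}
Moreover $H^4(W)$ is torsion-free and $H_5(W,\partial W)\cong H^3(W)=0$. So Lefschetz duality gives an exact sequence
$$0\to H_4(M_f)\to H_4(W)\stackrel{\pi}{\longrightarrow}\Lambda(W)\to0 .$$
Here $\pi$ preserves the forms, $\langle\xi,w\rangle=\xi\cdot\pi(w)$ for $\xi\in\Lambda(W)$, and $H_4(M_f)$ is free of rank $b+1$.

\smallskip
\emph{Step 2: finding the spheres.}
Among the subgroups of $\Lambda(W)$ which contain $\alpha$ and $\beta$ and on which the form vanishes, let $\Gamma$ be maximal. It is a direct summand, and $\Gamma^\perp/\Gamma$ is a unimodular form of signature $0$ without non-zero isotropic vectors. An indefinite unimodular form has such a vector \cite[II.4]{MH}. Hence $\Gamma=\Gamma^\perp$ and $\rk\Lambda(W)=2\rk\Gamma$. Put
$$U:=\{w\in H_4(W)\mid\pi(w)\in\Gamma,\ \langle y,w\rangle=0\}.$$
Then $U\oplus\z u=\pi^{-1}(\Gamma)$ is a direct summand of $H_4(W)$, and $r:=\rk U=\rk\Gamma+b$.

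The intersection form vanishes on $U$. So do the classes $\alpha$, $\beta$ and $y$, and therefore also $x^2$, $p$ and $p_1(W)$. By (\ref{eq:spherical}) and the Whitney trick, a basis of $U$ is represented by $r$ disjoint embedded spheres in the interior of $W$. Their normal bundles have vanishing Euler and Pontrjagin numbers, so they are trivial.

Cut $M_f$ along two fibres into two copies $N_0$, $N_1$ of $M\times I$. For $j=0,1$ we have $H_i(W,N_j)=0$ when $i\le3$, and an exact sequence of free groups
$$0\to H_4(W)/\z u\to H_4(W,N_j)\to H_3(M)\to0 .$$
So $H_4(W,N_j)$ has rank $2r$ and contains $U$ as a direct summand.

\smallskip
\emph{Step 3: surgery.}
Let $W^\circ$ be the complement of open tubular neighborhoods of the spheres, and let $W'$ be the result of surgery on them. Both are simply-connected. The groups $H_i(W,W^\circ)$ vanish for $i\neq4,8$, so we have an exact sequence
$$0\to H_4(W^\circ,N_0)\to H_4(W,N_0)\to\z^r\to H_3(W^\circ,N_0)\to0,$$
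in which the middle map takes intersection numbers with the spheres. This map is onto, because the pairing of $H_4(W,N_0)$ with $H_4(W,N_1)$ is unimodular and $U$ is a summand of the latter. Its kernel has rank $r$ and contains the summand $U$, so it equals $U$.

Thus $H_i(W^\circ,N_0)=0$ for $i\le3$, and $H_4(W^\circ,N_0)$ is generated by parallel copies of the spheres. One obtains $W'$ from $W^\circ$ by attaching $5$-cells along these copies, and then $8$-cells. Hence $H_i(W',N_0)=0$ for $i\le4$. The same holds for $N_1$. By the duality $H_i(W',N_j)\cong H^{8-i}(W',N_{1-j})$ all relative homology groups vanish.

\smallskip
\emph{Step 4: the isotopy.}
We have shown that $W'$ is a simply-connected $h$-cobordism, relative to the boundary, from $N_0$ to $N_1$. The $h$-cobordism theorem gives a diffeomorphism $N_0\to N_1$ which is the identity on their common boundary. In $M_f$ the two cylinders are glued by the identity at one end and by $f$ at the other. So this diffeomorphism is a pseudo-isotopy between $\mathrm{id}_M$ and $f$. By Cerf's theorem \cite{Cerf}, pseudo-isotopic diffeomorphisms of a closed simply-connected $6$-manifold are isotopic.
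\end{proof}

\begin{rem}
The proofs of the three surjectivity statements show that $\m(M)$ is generated by Picard--Lefschetz twists.
\end{rem}

\section{Determination of $\K(M)$}\label{sec:K}

\subsection{The lattice $L(M)$}

Define $\mu\colon\z^3\to\z$ by $\mu(s_1,s_2,s_3)=6s_1+5s_2-s_3$, and put
$$L_0:=\begin{cases}28\z\times12\z\times2\z&\text{if }\eps=0,\\ \mu^{-1}(168\z)&\text{if }\eps=1.\end{cases}$$
We also need the vectors
\begin{align*}
r_1&=(k,-d,0),& r_2&=(0,k-d,-2d),\\
r_3&=\Big(\frac{k(k-1)}2,\ \frac{d(d+1)}2-dk,\ d^2\Big),& r_4&=(0,0,d).
\end{align*}

\begin{prop}\label{prop:lattice}
The lattice $L(M)$ is generated by $L_0$, $r_1$, $r_2$, $r_3$ and, if $M$ is spin, $r_4$.
\end{prop}

\begin{proof}
Let $X$ be a closed $8$-manifold with classes $x\in H^2(X)$, $y\in H^4(X)$ and a lift $c$ of $w_2(X)$. Write $s(X,y)=s(X;x^2-dy,p-2ky)$. Expanding (\ref{eq:s}) gives
\begin{equation}\label{eq:expand}
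s(X,y)=s(X,0)+\frac{y^2-yp}2\,r_1+(x^2y)\,r_2+(y^2)\,r_3 .
\end{equation}
The coefficients are integers since $p$ is characteristic. We shall use the integrality theorem \cite[Theorem 26.1.1]{Hir}: the number $\langle e^{t+c/2}\hat A(X),[X]\rangle$ is an integer for every $t\in H^2(X)$. Here $\hat A=1-p_1/24+\hat A_2$, and $\langle\hat A_2,[X]\rangle=(p_1^2-4\sigma)/896$ by the signature theorem.

\smallskip
\emph{Upper bound.}
Let $W$ be a filling of the identity and put $X=W\cup-(M\times D^2)$. The classes $x$ and $y$ extend to $X$. Let $z\in H^2(X)$ be dual to $M\times\{0\}$, so that
$$z^2=0,\qquad zx^3=d,\qquad zxp_1(X)=\langle xp_1(M),[M]\rangle .$$
By the Mayer--Vietoris sequence, the classes of degree $2$ which vanish on both pieces are the multiples of $z$, with coefficients in $\z$ or $\z/2$. So $w_2(X)$ has a lift $c=\eps x+\nu z$ with $\nu\in\{0,1\}$. If $\eps=1$ we replace the extension $x$ by $x+\nu z$, and so arrange $c=x$. In both cases $c$ restricts to $\eps x$ on the two pieces, and additivity gives $s(W)=s(X,y)$. Write $s(X,0)=(s_1,s_2,s_3)$.

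If $\eps=1$, then $p_1=2p-x^2$ and
$$\langle e^{x/2}\hat A(X),[X]\rangle=\frac{3(p^2-\sigma)-10x^2p+6x^4}{672}=\frac{\mu(s_1,s_2,s_3)}{168}.$$
Hence $s(X,0)\in L_0$.

If $\eps=0$, then $c=\nu z$ and $p_1=2p$, and
\begin{equation}\label{eq:index}
\begin{aligned}
\langle e^{c/2}\hat A(X),[X]\rangle&=\frac{s_1}{28},\\
\langle(e^x-1)e^{c/2}\hat A(X),[X]\rangle&=\frac{x^4-x^2p}{24}+\frac{\nu z}2\Big(\frac{x^3}6-\frac{xp_1}{24}\Big)=\frac{s_2+\nu(d-k)}{12}.
\end{aligned}
\end{equation}
Furthermore $s_3=x^4\equiv Sq^2(x^3)\equiv w_2(X)x^3\equiv\nu d\pmod 2$. Together these say that
\begin{equation}\label{eq:nu}
s(X,0)\equiv\nu(r_2+r_4)\pmod{L_0}.
\end{equation}
In both cases (\ref{eq:expand}) shows that $s(W)$ lies in the stated lattice.

\smallskip
\emph{Lower bound.}
If $X$ is closed and $w_2(X)\equiv\eps x$, then $(M\times D^2)\sqcup X$ is a filling of the identity. So $s(X,y)\in L(M)$ for every $y$. We apply this to the manifolds in the next table. There $E$ is a closed almost parallelizable manifold of signature $224$ \cite[\S7]{KM}, and $Q\subset\cp^5$ is the quadric. In the first two rows $x=0$. In the others $x$ is the hyperplane class, or the sum of the hyperplane classes of the factors.
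$$\begin{array}{c|c|cccc|c}
X&\eps&x^4&x^2p&p^2&\sigma&s(X,0)\\ \hline
E&0,1&0&0&0&224&(-28,0,0)\\
\hp^2&0,1&0&0&1&1&(0,0,0)\\
(\cp^1)^4&0&24&0&0&0&(0,12,24)\\
Q&0&2&2&2&2&(0,0,2)\\
\cp^4&1&1&3&9&1&(1,-1,1)\\
\cp^2\times\cp^2&1&6&6&9&1&(1,0,6)
\end{array}$$
For each $\eps$ these vectors generate $L_0$. (For $\eps=1$, note that the last two form a basis of $\ker\mu$.) By (\ref{eq:expand}), $\hp^2$ with $y=p$ and with $y=-p$ gives $r_3$ and $r_1+r_3$. Then any example with $x^2y=1$ gives $r_2$. We take $y$ dual to a projective plane in $Q$ or in $\cp^4$.

Finally let $M$ be spin. Choose a filling $W$ of the identity over which the spin structure of $M\times S^1$ that does not extend to $M\times D^2$ extends. The spin structures on the two pieces of $X=W\cup-(M\times D^2)$ then differ by the generator of $H^1(M\times S^1;\z/2)$. So $w_2(X)\equiv z$, that is, $\nu=1$. Now (\ref{eq:expand}) and (\ref{eq:nu}) give $r_4\in L(M)$.
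\end{proof}

\subsection{The table}\label{subsec:table}

We have $\K(M)\cong\z^3/L(M)$, and it remains to evaluate this quotient. We use the identity
\begin{equation}\label{eq:rel}
2r_3=(k-1)r_1-d\,r_2 .
\end{equation}

\emph{The spin case.}
Here $k=d+6l$, and $\K(M)$ is the quotient of $\z/28\times\z/12\times\z/2$ by $r_1,\dots,r_4$. At the prime $7$ only the first coordinate matters, and we get $\z/\gcd(7,k)=\z/\gcd(7,d-l)$. At the prime $3$ only the second matters, and we get $\z/\gcd(3,d)$. At the prime $2$ we work in $\z/4\times\z/4\times\z/2$, where $r_2=(0,2l,0)$.

Let $d$ be odd, so that $k$ is odd. Then $r_4$ kills the third generator, and $r_1$ expresses the first by the second. By (\ref{eq:rel}) we have $r_3-\frac{k-1}2r_1=(0,-3dl,d^2)$. The quotient is $\z/\gcd(4,l)$.

Let $d=2d'$, and put $k'=k/2=d'+3l$. In our group $r_4=0$, $r_3=(k',-d',0)$ and $r_1=2r_3$. So the quotient is the product of $\z/2$ and
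$$(\z/4\times\z/4)\big/\big\langle(k',-d'),\,(0,2l)\big\rangle .$$
If $l$ is even, this factor is $\z/4\times\z/\gcd(4,k',d')$, and $\gcd(4,k',d')=\gcd(4,l,d')$. If $l$ is odd, exactly one of $k'$ and $d'$ is odd. The factor is then $\z/4$ for odd $d'$ and $\z/2$ for even $d'$.

\smallskip
\emph{The non-spin case.}
Here $d=2d'$ and $k=d'+12l$. The map $\mu$ identifies $\K(M)$ with the quotient of $\z/168$ by $\mu(r_1)$, $\mu(r_2)$ and $\mu(r_3)$. We have
$$\mu(r_2)=60l-d',\qquad\mu(r_1)=4\mu(r_2)-168l,$$
and (\ref{eq:rel}) gives $\mu(r_3)\equiv-84l(k-1)$ modulo $\mu(r_2)$. So $\K(M)$ is cyclic of order
$$\gcd\big(168,\ d'-60l,\ 84l(k-1)\big).$$
The $3$-part of this number is $\gcd(3,d)$. The $7$-part is $\gcd(7,d-120l)=\gcd(7,d-l)$. The $2$-part is $\gcd(8,4l,d')$: for odd $d'$ both are $1$, and for even $d'$ the factor $k-1$ is odd. This proves the description of $\K(M)$ in Theorem \ref{thm:main}.

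\subsection{Comparison with the tables of Kreck and Su}\label{subsec:compare}

This subsection is not needed for the proof.

In the spin case the lattice of \cite[(8.1)]{KS} is the one generated by $L_0$, $r_1$, $r_2$ and $r_3$. Leaving out $r_4$ in \S\ref{subsec:table} reproduces their table. They first work with diffeomorphisms fixing a disc, and in that language $r_4$ is the invariant of the twist about the boundary of the disc. This twist is claimed to be trivial in \cite[Theorem 9.1]{KS}. The proof uses a $\mathrm{spin}^c$ coboundary, but it takes the product of $x$ with the $\mathrm{spin}^c$ class $z$ to be zero. This loses the terms $zx^3$ and $zxp_1$ which appear in (\ref{eq:index}).

For the quintic $M$ one can see the extra relation directly. Let $X\subset\cp^4\times\cp^1$ be a generic hypersurface of bidegree $(5,1)$, with hyperplane classes $x$ and $z$. The generic fibre of $X\to\cp^1$ is $M$, and
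$$c_1(X)=z,\qquad p_1(X)=-20x^2-10xz .$$
The manifold $X$ is the blow-up of $\cp^4$ along a complete intersection surface of signature $-375$, so $\sigma(X)=376$. By the Lefschetz hyperplane theorem there is a class $y\in H^4(X)$ with $xzy=1$. As $z$ vanishes on $W=X-(M\times\operatorname{int}D^2)$, this manifold is a filling of the identity. We have $d=5$ and $k=-25$, so $\beta=-10x^2+50y=-10\alpha$ in $\Lambda(W)$. Hence $\alpha^2=2j$ is even, and
$$s(W)=(25j-47,\ 11j,\ 2j).$$
The sum of these coordinates is odd. But the sum is even on $L_0$ and on
$$r_1=(-25,-5,0),\qquad r_2=(0,-30,-10),\qquad r_3=(325,140,25).$$
So $s(W)$ is the non-trivial element of the group $\z/2$ found in \cite{KS}.

In the non-spin case the difference is a slip in arithmetic. With $\delta=d/2$, the table in \cite[\S10.4]{KS} has an entry $-2(\delta^2+96\delta l-864l^2)$. The table it is derived from gives $-2(\delta^2+48\delta l-432l^2)$, which is $-2(\delta-4l)^2$ modulo $7$. With this entry their calculation gives the condition $d\equiv l\pmod7$.

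Statements read off from the two affected entries, such as the odd degree case of \cite[Lemma 2.2]{RW}, have to be adjusted accordingly.

\section{The center}\label{sec:center}

The next proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}
An element of $\m(M)$ is central if and only if it lies in $\K(M)$.
\end{prop}

\begin{proof}
For $g\in\m(M)$ and $f\in\T(M)$, the map $g\times\mathrm{id}$ induces a diffeomorphism $M_f\to M_{gfg^{-1}}$ which preserves the orientation and $x$. Hence
\begin{equation}\label{eq:conj}
v_{x,p}(f)=g^*v_{x,p}(gfg^{-1}).
\end{equation}
If $f\in\K(M)$, it also follows that $f$ and $gfg^{-1}$ have the same fillings. Since $S$ is injective, $f$ is central.

Conversely let $g$ be central. By (\ref{eq:conj}) and Proposition \ref{prop:v}, $g^*$ acts trivially on $(H\times H)/\Delta_{d,k}$. As $d\ne0$, this group contains $0\times H$, so $g\in\T(M)$. Applying (\ref{eq:conj}) again, and using that $\rho$ is onto, we see that $\xi=v_{x,p}(g)$ is fixed by $\Sp(b,\z)$. Write $(H\times H)/\Delta_{d,k}=H\otimes C$ with $C=\z^2/\z(d,k)$. The transvection along a basis vector $h$ of $H$ changes $\xi$ by $\pm h\otimes(\xi\cdot h)$, where $\xi\cdot h\in C$. So $\xi\cdot h=0$ for every basis vector $h$. The form on $H$ is unimodular, hence $\xi=0$ and $g\in\K(M)$.
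\end{proof}

\section{Appendix: Vanishing of the bordism groups}

A manifold with classes $x$ and $y$ and a spin structure on its tangent bundle plus $\lambda_{\eps x}$ is a spin manifold over $\cp^\infty\times K(\z,4)$ if $\eps=0$, and a $\mathrm{spin}^c$ manifold over $K(\z,4)$ if $\eps=1$. So the following lemma provides fillings. It is a case of \cite[Theorem 6]{Kr18}.

\begin{lem}\label{lem:bord}
For $K=K(\z,4)$ we have $\omc_7(K)=0$ and $\omsp_7(\cp^\infty\times K)=0$.
\end{lem}

\begin{proof}
We use the Atiyah--Hirzebruch spectral sequence and the following classical groups (\cite{EM}, \cite{Sto}).
$$\begin{array}{c|cccccccc}
i&0&1&2&3&4&5&6&7\\ \hline
H_i(K)&\z&0&0&0&\z&0&\z/2&0\\
\omsp_i&\z&\z/2&\z/2&0&\z&0&0&0\\
\omc_i&\z&0&\z&0&\z^2&0&\z^2&0
\end{array}$$
The spectral sequence for $\omc_*(K)$ has no terms of total degree $5$ or $7$, so $\omc_5(K)=\omc_7(K)=0$. The one for $\omsp_*(K)$ has a single term of total degree $7$, namely $E^2_{6,1}=H_6(K;\z/2)\cong\z/2$. The differential $E^2_{6,1}\to E^2_{4,2}$ is dual to $Sq^2\colon H^4(K;\z/2)\to H^6(K;\z/2)$ \cite{Tei}, which is non-zero. So $\omsp_7(K)=0$. Finally, $\cp^\infty$ is the Thom space of the universal complex line bundle, and transversality gives
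$$\omsp_7(\cp^\infty\times K)\cong\omsp_7(K)\oplus\omc_5(K)=0 .$$
This proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cerf} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem{CN} D.~Crowley and J.~Nordstr\"om, \emph{The classification of $2$-connected $7$-manifolds}, Proc. London Math. Soc. \textbf{119} (2019), 1--54.

\bibitem{EM} S.~Eilenberg and S.~Mac Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. \textbf{60} (1954), 49--139.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Hir} F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

\bibitem{Hu} T.~Hu, \emph{On the mapping class groups of $\mathbb P^1$-bundles over $\mathbb P^2$}, arXiv:2512.18590.

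\bibitem{Jupp} P.~E.~Jupp, \emph{Classification of certain $6$-manifolds}, Proc. Cambridge Philos. Soc. \textbf{73} (1973), 293--300.

\bibitem{Kas} A.~Kas, \emph{On the handlebody decomposition associated to a Lefschetz fibration}, Pacific J. Math. \textbf{89} (1980), 89--104.

\bibitem{KM} M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres, I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem{Kr99} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem{Kr18} M.~Kreck, \emph{On the classification of $1$-connected $7$-manifolds with torsion free second homology}, J. Topol. \textbf{11} (2018), 720--741.

\bibitem{KSt} M.~Kreck and S.~Stolz, \emph{Some nondiffeomorphic homeomorphic homogeneous $7$-manifolds with positive sectional curvature}, J. Differential Geom. \textbf{33} (1991), 465--486.

\bibitem{KS} M.~Kreck and Y.~Su, \emph{Mapping class group of manifolds which look like $3$-dimensional complete intersections}, arXiv:2009.08054.

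\bibitem{KSZ} M.~Kreck, Y.~Su and S.~Zhu, \emph{On the homotopy automorphism group of simply-connected homology $\cp^3$}, arXiv:2611.09976.

\bibitem{Lam} K.~Lamotke, \emph{The topology of complex projective varieties after S.~Lefschetz}, Topology \textbf{20} (1981), 15--51.

\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{RW} O.~Randal-Williams, \emph{Monodromy and mapping class groups of $3$-dimensional hypersurfaces}, arXiv:2308.06397.

\bibitem{Sei} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Sto} R.~E.~Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.

\bibitem{Tei} P.~Teichner, \emph{On the signature of four-manifolds with universal covering spin}, Math. Ann. \textbf{295} (1993), 745--759.

\bibitem{Tho} E.~Thomas, \emph{On the cohomology groups of the classifying space for the stable spinor group}, Bol. Soc. Mat. Mexicana \textbf{7} (1962), 57--69.

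\bibitem{Wall} C.~T.~C.~Wall, \emph{Classification problems in differential topology, V. On certain $6$-manifolds}, Invent. Math. \textbf{1} (1966), 355--374.

\end{thebibliography}

\end{document}
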